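\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cmll,mathpartir,enumitem,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\que}{\text{\textquestiondown}}
\newcommand{\exc}{\text{\textexclamdown}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\pp}{\parallel}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\Case}[1]{\par\medskip\noindent\textsc{Case}~(#1).\ }

\title{Every Cut Reacts:\\ Progress for Client-Server Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the progress theorem for Client-Server Linear Logic,
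the session calculus with coexponentials of Qian, Kavvos and Birkedal. Cuts and
prefixes in this calculus follow one typing scheme and obey the same scope
laws. Treating them alike, we show by a single induction that any well-typed
cut can fire, whatever its body contains. The argument needs no theory of
canonical forms, and replaces the four inductions of the original proof.
\end{abstract}

\section{Introduction}

When propositions of linear logic \citep{girard} are read as \emph{session
types}, proofs become processes and cuts become channels \citep{cp10,wadler}.
The main reward is freedom from deadlock. \citet{qkb} extended this reading to
a stateful server and a pool of clients that race to reach it. Their calculus,
\emph{Client-Server Linear Logic} (CSLL), types the pool and the server by two
new modalities, the \emph{coexponentials} $\que$ and $\exc$. Its central
guarantee is \emph{Progress}: a well-typed process is either canonical or able
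to react. The goal of this paper is a simpler proof of that theorem, for the
whole calculus and for open processes.

\subsection{The problem}

A cut $\nu xy.P$ fires when the actions on $x$ and $y$ stand side by side
directly beneath it. Two things can be in the way.
\begin{enumerate}[label=(\roman*)]
\item The two ends may be entangled. In the well-typed process
  $\nu xy.\,x[].\,y().\,a[].\Stop$, the action on $y$ lies in the continuation
  of its own partner.
\item Either action may be buried under other prefixes and other cuts.
\end{enumerate}

The original proof \citep[Appendix C]{qkb} first reduces to a cut whose body is
canonical, and then maintains canonicity while removing the obstacles. This
takes four inductions. One shows that structural equivalence respects
canonicity. A second, the Separation lemma, splits a process into one part per
environment, which deals with (i). A third, the Local Progress lemma, deals
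with (ii) for two canonical parts. The fourth assembles them.

The detour through canonical forms is unnecessary, because an inner cut can be
moved out of the way exactly as a prefix can. Once cuts and prefixes are a
single kind of \emph{operator}, each obstacle is met by a single move: shrink
the scope of one operator, or pass the cut through one operator. Both moves
lower the same count, and when neither applies we are looking at a redex. This
is the whole proof. It also gives more information: the cut that fires may be
chosen in advance, and need not be innermost.

\subsection{Roadmap}

In \S\ref{sec:processes} we recall CSLL and state the results. Progress is
proved in \S\ref{sec:proof}, and \S\ref{sec:example} runs the proof on an
example. Earlier arguments are discussed in \S\ref{sec:related}, and
\S\ref{sec:conclusion} concludes. For completeness, the appendices treat the
other two theorems of \citet{qkb}, namely Preservation and the comparison of
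exponentials with coexponentials. They are not used in \S\ref{sec:proof}, and
we claim no new idea for them.

\section{Processes}\label{sec:processes}

We restate the rules of CSLL in the form in which they are used in
\citet[Appendix C]{qkb}, grouping those that have the same shape.

\subsection{Syntax and Types}

Types are formulas built from the dual pairs $\one/\bot$, $\otimes/\parr$,
$\oplus/\with$, $\wn/\oc$ and $\que/\exc$. The dual of $A$ is $A^\bot$. An
\emph{environment} $\Gamma$ is a finite set of typed names. A
\emph{hyperenvironment} $\G=\Gamma_1\mid\dots\mid\Gamma_n$ is a finite multiset
of environments in which no name occurs twice. Processes are given by
\[
  P,Q ::= \Stop \;\mid\; P\pp Q \;\mid\; L \;\mid\; \alpha.P
  \qquad\qquad
  L ::= v\leftrightarrow w \;\mid\; u.\case\{P_1,P_2\}
        \;\mid\; \oc u\{\vec v.P\}.
\]
We call $L$ a \emph{leaf} and $\alpha$ an \emph{operator}. An operator is
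either a cut $\nu vw$ or a prefix. Figure~\ref{fig:types} lists the operators
and the typing rules.

\begin{figure}[ht]
\small
\begin{mathpar}
\inferrule*[right=HMix0]{ }{\Stop\vdash\emptyset}
\and
\inferrule*[right=HMix2]{P\vdash\G \\ Q\vdash\HH}{P\pp Q\vdash\G\mid\HH}
\and
\inferrule*[right=Ax]{ }{v\leftrightarrow w\vdash v:A^\bot,w:A}
\and
\inferrule*[right=With]{P_1\vdash\Gamma,u:A_1 \\ P_2\vdash\Gamma,u:A_2}
  {u.\case\{P_1,P_2\}\vdash\Gamma,u:A_1\with A_2}
\and
\inferrule*[right=OfCourse]{P\vdash\vec v:\wn\vec B,u:A}
  {\oc u\{\vec v.P\}\vdash\vec v:\wn\vec B,u:\oc A}
\and
\inferrule*[right=Op]{P\vdash\G\mid\K}{\alpha.P\vdash\G\mid\Theta}
\end{mathpar}
\[
\begin{array}{llll}
\toprule
\text{Instance of \rn{Op}} & \alpha & \K & \Theta\\
\midrule
\rn{Cut}     & \nu vw & \Gamma,v:A\mid\Delta,w:A^\bot & \Gamma,\Delta\\
\rn{M-True}  & u[] & \emptyset & u:\one\\
\rn{M-False} & u() & \Gamma & \Gamma,u:\bot\\
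\rn{Tensor}  & u[v] & \Gamma,v:A\mid\Delta,u:B & \Gamma,\Delta,u:A\otimes B\\
\rn{Par}     & u(v) & \Gamma,v:A,u:B & \Gamma,u:A\parr B\\
\rn{Plus}    & u[\inj_j] & \Gamma,u:A_j & \Gamma,u:A_1\oplus A_2\\
\rn{WhyNotW} & \wn u[] & \Gamma & \Gamma,u:\wn A\\
\rn{WhyNotD} & \wn u[v] & \Gamma,v:A & \Gamma,u:\wn A\\
\rn{WhyNotC} & \wn u[v,w] & \Gamma,v:\wn A,w:\wn A & \Gamma,u:\wn A\\
\rn{QueW}    & \que u[] & \emptyset & u:\que A\\
\rn{QueA}    & \que u[v] & \Gamma,u:\que A\mid\Delta,v:A
             & \Gamma,\Delta,u:\que A\\
\rn{Claro}   & \exc u\{z,z',v.W\}(i,f) & \Gamma,i:B\mid\Delta,f:B^\bot
             & \Gamma,\Delta,u:\exc A\\
\bottomrule
\end{array}
\]
\caption{The type system of CSLL. In \rn{Claro} the worker $W$ is part of the
prefix, and must satisfy $W\vdash z:B^\bot,z':B,v:A$. These three names are
bound in $W$.}
\label{fig:types}
\end{figure}

In each prefix, case and promotion of the figure, $u$ is the \emph{subject}. A
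cut has no subject. An operator binds in its continuation the names displayed
in the column $\K$. The \emph{names of $\alpha$} are these together with its
subject. Bound names are chosen fresh, except that a subject may be reused for
its own continuation. The two ends of a cut are unordered, so $\nu xy$ and
$\nu yx$ are the same operator. Whenever we speak of the operators occurring in
a process, we mean those outside braces.

Three properties can be read off the figure.
\begin{enumerate}[label=(P\arabic*)]
\item A leaf is typed by one environment. In \rn{Op}, $\Theta$ is one
  environment and $\G$ is arbitrary.
\item Each entry of $\Theta$ other than that of the subject lies in the
  arbitrary part $\Gamma$ or $\Delta$. It therefore occurs in $\K$ too, and
  replacing it in both places by an environment of new names gives another
  instance of \rn{Op}.
\item The free names of a process are the names in its hyperenvironment.
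  Indeed, this holds for $\Stop$ and links, \rn{HMix2} takes unions, and each
  remaining rule removes the names it binds and adds its subject, if any.
\end{enumerate}

\subsection{Operational Semantics and Metatheory}

\begin{definition}
The process $\Stop$ and all leaves are \emph{canonical}, and canonical
processes are closed under $\pp$ and prefixing. Equivalently, a process is
canonical when it has no cut outside braces.
\end{definition}

Structural equivalence $\equiv$ is a congruence under which links are symmetric
and $(\pp,\Stop)$ is a commutative monoid. It also satisfies
\begin{align}
\alpha.(P\pp Q) &\equiv P\pp\alpha.Q
  && \text{if no name of $\alpha$ is free in $P$,} \tag{Scope}\\
\nu xy.\alpha.P &\equiv \alpha.\nu xy.P
  && \text{if $x,y$ are not names of $\alpha$.} \tag{Swap}
\end{align}
For a cut $\alpha$ these are the laws \rn{Res-Par} and \rn{Res-Res} of CSLL.
For a prefix they are \rn{Pre-Par} and \rn{Res-Pre}. Two further laws,
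\rn{Pre-Pre} and \rn{Que-Que}, exchange prefixes. We shall not need them.

Reaction $\to$ is generated by the axioms of Figure~\ref{fig:axioms}. It is
closed under parallel composition (\rn{ParL}), under operators (\rn{Res} and
\rn{Pre}), and under $\equiv$ (\rn{Eq}). Only the left-hand sides of the axioms
matter for Progress.

\begin{figure}[ht]
\small
\[
\begin{array}{llll}
\toprule
\text{Axiom} & T & U & \nu xy.(T\pp U)\ \text{reacts to}\\
\midrule
\rn{Link} & w\leftrightarrow x & Q & Q[w/y]\\
\rn{With-Comm} & w.\case\{P_1,P_2\} & Q
  & w.\case\{\nu xy.(P_1\pp Q),\nu xy.(P_2\pp Q)\}\\
\rn{OfCourse-Comm} & \oc w\{x\vec r.P\} & \oc y\{\vec s.Q\}
  & \oc w\{\vec r\vec s.\nu xy.(P\pp U)\}\\
\midrule
\rn{One-Bot} & x[].P & y().Q & P\pp Q\\
\rn{Tensor-Par} & x[u].P & y(v).Q & \nu xy.\nu uv.(P\pp Q)\\
\rn{Plus-With} & x[\inj_j].P & y.\case\{Q_1,Q_2\} & \nu xy.(P\pp Q_j)\\
\rn{OfCourse-WhyNotW} & \wn x[].P & \oc y\{\vec s.Q\} & \wn\vec s[].P\\
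\rn{OfCourse-WhyNotD} & \wn x[u].P & \oc y\{\vec s.Q\} & \nu uy.(P\pp Q)\\
\rn{OfCourse-WhyNotC} & \wn x[x_1,x_2].P & \oc y\{\vec s.Q\}
  & \wn\vec s[\vec s_1,\vec s_2].\nu x_1y_1.\nu x_2y_2.(P\pp U_1\pp U_2)\\
\rn{Claro-QueW} & \que x[].P & \sigma(i,f).Q & P\pp\nu if.Q\\
\rn{Claro-QueA} & \que x[u].P & \sigma(i,f).Q
  & \nu xy.\nu uv.(P\pp\sigma(z',f).\nu iz.(Q\pp W))\\
\bottomrule
\end{array}
\]
\caption{The reaction axioms. Here $x$ is free in $T$, $y$ is free in $U$, and
$w\neq x$. We write $\sigma$ for $\exc y\{z,z',v.W\}$, and $U_j$ for $U$ with
$y,\vec s$ renamed to $y_j,\vec s_j$.}
\label{fig:axioms}
\end{figure}

A process does not determine its typing, and on bare terms the laws can lose a
typing. For instance, $u().(a[].\Stop\pp b[].\Stop)$ has type
$a:\one,u:\bot\mid b:\one$, whereas $a[].\Stop\pp u().b[].\Stop$ does not. We
therefore keep track of derivations. A structural step is \emph{typed} if it
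replaces a subderivation by one with the same hyperenvironment. A reaction is
\emph{typed} if all its structural steps are, and if \rn{With-Comm} is applied
only when $U$ has a single environment.

\begin{theorem}[Progress]\label{thm:progress}
If $R\vdash\G$, then $R$ is canonical or $R\to R'$ for some $R'$. The reaction
can be chosen to be typed.
\end{theorem}

\begin{theorem}[Preservation]\label{thm:preservation}
If $R\vdash\G$ and $R\to R'$ is a typed reaction from this derivation, then
$R'\vdash\G$.
\end{theorem}

The first sentence of Theorem~\ref{thm:progress} is Theorem~3 of \citet{qkb}.
The second shows that it survives any side conditions on the rules that retain
their typed instances.

\section{Progress in one induction}\label{sec:proof}

\subsection{Wide Operators}

Fix a derivation. An occurrence of an operator is \emph{wide} if $\G$ is
nonempty in its instance of \rn{Op}, that is, if its conclusion has more than
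one environment. The \emph{weight} of the derivation is the number of operators
plus the number of wide operators.

Every process is a parallel composition of zero or more \emph{factors}, each of
which is a leaf or has the form $\alpha.Q$. Regrouping factors by the monoid
laws leaves their derivations intact, so it is typed and preserves weight. By
(P1):
\begin{equation}\tag{$*$}
\text{if no operator is wide, there is exactly one factor for each environment.}
\end{equation}

\subsection{The Induction}

\begin{theorem}[Every cut reacts]\label{thm:cut}
If $P\vdash\G\mid\Gamma,x:A\mid\Delta,y:A^\bot$, then $\nu xy.P$ has a typed
reaction.
\end{theorem}

\begin{proof}
By induction on the weight of the derivation of $P$.

\Case{1: some operator is wide}
Take an innermost one, $\alpha.Q\vdash\HH\mid\Theta$, with premise
$Q\vdash\HH\mid\K$. By $(*)$ we can regroup $Q$ as $Q_1\pp Q_2$, where
$Q_1\vdash\HH$ and $Q_2\vdash\K$. The names of $\alpha$ occur in $\K$ or
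$\Theta$, hence not in $\HH$. By (P3) they are not free in $Q_1$, so (Scope)
gives
\[
  \alpha.Q \;\equiv\; Q_1\pp\alpha.Q_2 \;\vdash\; \HH\mid\Theta .
\]
Make this replacement in $P$. Now $\alpha$ is no longer wide, and every other
operator keeps its hyperenvironment. The weight has dropped, so the induction
hypothesis and \rn{Eq} apply.

\medskip
From now on no operator is wide. By $(*)$ we have $P\equiv S\pp(T\pp U)$, where
$S\vdash\G$, and $T\vdash\Gamma,x:A$ and $U\vdash\Delta,y:A^\bot$ are factors.
By (P3) and (Scope),
\[
  \nu xy.P \;\equiv\; S\pp\nu xy.(T\pp U) \;\vdash\; \G\mid\Gamma,\Delta .
\]
It remains to make $\nu xy.(T\pp U)$ react.

\Case{2: $T=\alpha.T'$ and $x$ is not the subject of $\alpha$, or likewise for
$U$ and $y$}
Let $T'\vdash\K$ be the premise. By (P2), $x:A$ occurs in $\K$. So $x$ and $y$
lie in different environments of $T'\pp U\vdash\K\mid\Delta,y:A^\bot$. This
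derivation is lighter than that of $P$, as it lacks $\alpha$. By the induction
hypothesis, $\nu xy.(T'\pp U)$ reacts. Each name of $\alpha$ is fresh or lies
in $\Gamma$, so (Scope) and (Swap) give
\[
  \nu xy.(\alpha.T'\pp U) \;\equiv\; \nu xy.\alpha.(T'\pp U)
  \;\equiv\; \alpha.\nu xy.(T'\pp U).
\]
The second term has type $\Gamma,\Delta$ by (P1). So does the third, by (P2)
with $x:A$ replaced by $\Delta$. Conclude by \rn{Res} or \rn{Pre}, and \rn{Eq}.

\Case{3: otherwise}
Each of $T$ and $U$ is now a leaf, or begins with a prefix whose subject is its
end of the cut. Up to symmetry, the first of the following that applies
exhibits a redex.
\begin{itemize}
\item If $T$ is a link, use \rn{Link}.
\item If $T$ is a case whose subject is not $x$, use \rn{With-Comm}. Note that
  $U$ has a single environment.
\item If $T$ is a promotion whose subject is not $x$, then $A=\wn B$ and
  $y:\oc B^\bot$. Names of a promotion other than its subject have
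  $\wn$-types, so $y$ must be the subject of $U$. Only \rn{OfCourse}
  introduces $\oc$, so \rn{OfCourse-Comm} applies.
\item Otherwise $x$ and $y$ are the subjects of $T$ and $U$, whose last rules
  thus introduce dual connectives. The lower part of
  Figure~\ref{fig:axioms} lists every such pair of rules. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progress}]
If $R$ is not canonical, it has a cut outside braces. This cut reacts by
Theorem~\ref{thm:cut}, and \rn{ParL}, \rn{Res} and \rn{Pre} lift the reaction
to $R$.
\end{proof}

\section{An example: a server behind its own pool}\label{sec:example}

Let $U=\sigma(i,f).Q\vdash\Delta,y:\exc A^\bot$ be a server with no wide
operators, and consider
\[
  R \;=\; \nu xy.\nu ab.\bigl(a[].\Stop\pp b().\que x[].U\bigr)
  \;\vdash\;\Delta ,
\]
where $b:\bot$ joins the environment of $x:\que A$. The server sits in the
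continuation of the empty pool that it should serve, and both are behind a
pending cut. The operators $\que x[]$, $b()$ and $\nu ab$ are wide. The proof
proceeds as follows.
\begin{align*}
R &\equiv \nu xy.\bigl(\nu ab.(a[].\Stop\pp b().\que x[].\Stop)\pp U\bigr)
  && \text{Case 1, three times}\\
  &\equiv \nu ab.\bigl(a[].\Stop\pp b().\nu xy.(\que x[].\Stop\pp U)\bigr)
  && \text{Case 2, twice}\\
  &\to \nu ab.\bigl(a[].\Stop\pp b().(\Stop\pp\nu if.Q)\bigr)
  && \text{Case 3, by \rn{Claro-QueW}.}
\end{align*}
The server finalizes while the cut on $a,b$ is still pending. The original
proof would have had to fire an innermost cut first. In ours the axiom is
always applied to the cut we started from.

\section{Related work}\label{sec:related}

\paragraph{Progress for CSLL.}
The only earlier proof of Theorem~\ref{thm:progress} known to us is that of
\citet{qkb}. Our moves occur in it: Case 1 is one step of their Separation
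lemma, Case 2 for a prefix is a step of their Local Progress lemma, and Case 3
is their inspection of redexes. They also use (P3). What we add is the uniform
treatment of cuts and prefixes, and a weight that lets the moves share one
induction. As a result we never reduce to a canonical body, never show that
canonicity is invariant under $\equiv$ or inherited by components, and have no
separate lemma for either obstacle.

\paragraph{Disentanglement.}
Pulling apart the components of a hypersequent derivation is the
\emph{disentanglement} of \citet[Lemma 2.6]{kmp-a}. \citet{mp} use it to prove
a readiness theorem for a labelled transition semantics. \citet{kmp-b} instead
exclude self-locking processes, like the one in our introduction, by a side
condition on typing.

\paragraph{Permuting cuts.}
Moving a cut towards the rules that introduce its formula goes back to Gentzen.
It appears in the associativity law and commuting conversions of
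\citet{wadler}, and as the proximity lemma of \citet[\S6.4.3]{ciccone}. Case 2
is this idea. Theorem~\ref{thm:cut} is also what proof nets \citep{girard}
would lead one to expect, since they forget the order of independent rules.

\paragraph{Other progress theorems.}
Short progress proofs for neighbouring calculi inspect the outermost block of
cuts, and count processes against channels \citep{kmp-b,kmw}. Their canonical
forms may still contain cuts, so they prove a different statement.
\citet{padovani} proves fair termination for a variant of CSLL with a
conventional reduction semantics. Its constructors keep parallel components
apart syntactically, so obstacle (i) does not arise.

\section{Conclusions and Further Work}\label{sec:conclusion}

Progress for CSLL follows from one induction, in which the coexponentials
matter only as two rows of a table of redexes.

\paragraph{Extensions.}
Cases 1 and 2 use only (P1)--(P3) and the scope laws. They apply unchanged to
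any new prefix with these properties, leaving only Case 3 to be checked.

\paragraph{Termination.}
Our weight bounds the search for one reaction. A reaction may increase it, so
the argument does not address the termination question raised by \citet{qkb}.

\appendix

\section{Preservation}

\begin{proof}[Proof of Theorem~\ref{thm:preservation}]
Typed structural steps keep the hyperenvironment, and so does replacing a
subderivation by another of the same type. It remains to check the axioms. Let
$T\vdash\Gamma,x:A$ and $U\vdash\Delta,y:A^\bot$. We omit any further
environments, which are carried along by (P1), and show that the reduct has
type $\Gamma,\Delta$.
\begin{itemize}
\item \rn{Link}. Here $\Gamma=w:A^\bot$. Rename $y$ to $w$ in the derivation
  of $Q$.
\item \rn{With-Comm}, \rn{OfCourse-Comm}. Cut $U$ against each premise of $T$
  and reapply the last rule of $T$. This is allowed since $U$ has one
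  environment, and in the second axiom $\Delta$ consists of $\wn$-types.
\item \rn{One-Bot}. Here $\Gamma$ is empty, $P\vdash\emptyset$ and
  $Q\vdash\Delta$.
\item \rn{Tensor-Par}. Here $P\vdash\Gamma_1,u:B\mid\Gamma_2,x:C$ and
  $Q\vdash\Delta,v:B^\bot,y:C^\bot$. The two cuts merge the three environments
  one after the other.
\item \rn{Plus-With}, \rn{OfCourse-WhyNotD}. The reduct is a cut of premises of
  $T$ and $U$ at dual types.
\item \rn{OfCourse-WhyNotW}. Weaken $P\vdash\Gamma$ by the $\wn$-types in
  $\Delta$.
\item \rn{OfCourse-WhyNotC}. The two cuts give $\Gamma$ and two renamed copies
  of $\Delta$, which the contractions identify.
\item \rn{Claro-QueW}. Here $\Gamma$ is empty, $P\vdash\emptyset$ and
  $Q\vdash\Delta_1,i:B\mid\Delta_2,f:B^\bot$. So $\nu if.Q\vdash\Delta$.
\item \rn{Claro-QueA}. Here $P\vdash\Gamma_1,x:\que C\mid\Gamma_2,u:C$, and $Q$
  is as in the previous item. Then
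  $\nu iz.(Q\pp W)\vdash\Delta_1,z':B,v:C^\bot\mid\Delta_2,f:B^\bot$.
  Prefixing $\sigma(z',f)$ gives $\Delta,v:C^\bot,y:\exc C^\bot$. Finish as for
  \rn{Tensor-Par}. \qedhere
\end{itemize}
\end{proof}

\section{Exponentials and Coexponentials}

Here we work in the sequent calculus of classical linear logic. The rule
\rn{Mix} infers $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$.
The rule \rn{BiCut} infers it from $\vdash\Gamma,A,B$ and
$\vdash\Delta,A^\bot,B^\bot$. Let $\Diamond$ and $\Box$ be dual modalities. The
exponential rules and the weak coexponential rules share dereliction. The
remaining rules are, respectively,
\begin{mathpar}
\inferrule*[right=$w$]{\vdash\Gamma}{\vdash\Gamma,\Diamond A}
\and
\inferrule*[right=$c$]{\vdash\Gamma,\Diamond A,\Diamond A}
  {\vdash\Gamma,\Diamond A}
\and
\inferrule*[right=$p$]{\vdash\Diamond\Gamma,A}{\vdash\Diamond\Gamma,\Box A}
\\
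\inferrule*[right=$w'$]{ }{\vdash\Diamond A}
\and
\inferrule*[right=$c'$]{\vdash\Gamma,\Diamond A \\ \vdash\Delta,\Diamond A}
  {\vdash\Gamma,\Delta,\Diamond A}
\and
\inferrule*[right=$p'$]{\vdash\bigotimes\Diamond\Gamma,A}
  {\vdash\bigotimes\Diamond\Gamma,\Box A}
\end{mathpar}

\begin{theorem}
Given \rn{Mix} and \rn{BiCut}, each unprimed rule is interderivable with its
primed counterpart.
\end{theorem}

\begin{proof}
\rn{BiCut} of two axioms proves the empty sequent, from which $w$ gives $w'$.
\rn{Mix} gives $w$ from $w'$, and $c'$ from $c$. Applying $c'$ to two axioms
gives $\vdash\Box A^\bot,\Box A^\bot,\Diamond A$, and \rn{BiCut} against this
sequent gives $c$. These derivations are those of \citet[Appendix A]{qkb}.

For $p$ and $p'$ it suffices that $\vdash\Sigma,\Delta$ and
$\vdash\Sigma,\bigotimes\Delta$ are interderivable. If $\Delta=B,C$, use
\rn{BiCut} with $\vdash B^\bot,C^\bot,B\otimes C$ in one direction. In the
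other, cut with $\vdash B^\bot\parr C^\bot,B,C$, which comes from two axioms by
\rn{Mix} and $\parr$. Iteration covers every nonempty $\Delta$. If $\Delta$ is
empty, use \rn{Mix} with $\vdash\one$ in one direction. In the other, cut with
$\vdash\bot$, which follows from the empty sequent.
\end{proof}

\end{document}
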